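\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OK}{{\mathcal O}_K}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Ib}{{\overline I}}
\newcommand{\alb}{\overline{\alpha}}
\newcommand{\btb}{\overline{\beta}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Rational components of N\'eron models of Jacobians over an arbitrary residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}
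\maketitle

Let $X_K$ be a smooth, proper, geometrically connected curve of genus $g$ over a discrete valuation field $K$, whose ring of integers $\OK$ has residue field $k$ of characteristic $p\ge 0$. Let $A$ be the N\'eron model of its Jacobian $A_K$. The connected components of the special fibre $A_k$ form a finite \'etale $k$-group $\phi_A$, and our aim is to read off $\phi_A(k)$ from a regular model $X$ of $X_K$. Bosch and Liu \cite{BL} wrote $\phi_A(k)$ as an extension of two explicit groups under two hypotheses: the absolute Galois group of $k$ is procyclic, and either $k$ is perfect or $X$ has an \'etale quasi-section. For perfect $k$, the first hypothesis was recently removed by Dokchitser \cite{D}. Here we drop both of them. We give a description of $\phi_A(k)$ which is valid for all curves of genus $g\ge1$ in residue characteristic $p$ \emph{if and only if $p$ does not divide $g-1$}.
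\smallskip

Section \ref{main-sec} contains the main result, Theorem \ref{main}. From the intersection numbers on $X$ and the Galois action we build a finite group $\Sigma$. It is isomorphic to $\phi_A(k)$ if $p\nmid g-1$, and also if the non-smooth points of $(X_k)_{\rm red}$ are separable over $k$. In all cases the two groups agree up to groups killed by an explicit power $\nu$ of $p$ dividing $g-1$. This determines the extension and not only its outer terms. It also corrects the theorem of Bosch and Liu for imperfect fields of characteristic $2$; see \ref{cyclic} and \ref{ex-BL}.

The geometric half of the proof is given in section \ref{comparison}, where Raynaud's group $\Ker\btb/\Img\alb$ is compared with $\phi_A$ over any residue field.

Sections \ref{twists} and \ref{genus-one} show that one cannot do better. Whenever $p\divides g-1$ the description fails for some curve, and the exponent $\nu$ is optimal; see \ref{sharp}. For $p=2$ the failure is more serious. The canonical map $\Ker\beta/\Img\alpha\to\phi_A(k)$ need not be injective, and $\phi_A(k)$ is not determined by $X$ modulo any fixed power of the maximal ideal. We give no formula for the $p$-part of $\phi_A(k)$ in the cases left out by Theorem \ref{main}.
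\smallskip

We write $\pi$ for a uniformizer of $\OK$, $k^s$ for a separable closure of $k$, and $G=\Gal(k^s/k)$. We put $T=\QQ/\ZZ$, and $M^*=\Hom(M,T)$ for a finite abelian group $M$. Results of \cite{BL} are numbered as in the arXiv version.

\section{Rational components of Jacobians}\label{main-sec}

Fix a regular, proper and flat model $X$ of $X_K$ over $\OK$. Let $\Gamma_i$, $i\in I$, be the irreducible components of $X_k$. Write $d_i$ for the multiplicity of $\Gamma_i$ in $X_k$ and $e_i$ for its geometric multiplicity (\cite{BLR}, 9.1.3). The latter is $1$ if $k$ is perfect, and a power of $p$ otherwise. Let $\Ib$ be the set of irreducible components of $X_{k^s}$. Those lying over $\Gamma_i$ form a $G$-orbit, of length $r_i$ say. We choose a member $x_i$ of this orbit and call its stabilizer $G_i$. Put
\[
d=\gcd_i d_i,\qquad m_i=d_i/d,\qquad d'=\gcd_i r_id_i,\qquad \delta=\gcd_i r_im_ie_i .
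\]
For $y\in\Ib$ over $\Gamma_i$ we write $d_y,e_y,m_y$ for $d_i,e_i,m_i$. Identifying $\Gamma_i$ with the sum of the components over it, we view $\ZZ^I$ as the group of $G$-invariants of $\ZZ^\Ib$.

Intersection numbers $V\cdot V'$ are taken over $k^s$, on the base change of $X$ to the strict henselization $\OK^{sh}$. They define a symmetric $G$-invariant form on $\ZZ^\Ib$ whose radical is generated by $V_0=\sum_y m_y y$. Moreover $e_y$ divides $V\cdot y$ for all $V\in\ZZ^\Ib$ (\cite{BLR}, 9.1.8 and 9.5.10). So we have a complex of $G$-modules
\[
\ZZ^\Ib\xrightarrow{\ \alb\ }\ZZ^\Ib\xrightarrow{\ \btb\ }\ZZ,\qquad
\alb(V)=\sum_y e_y^{-1}(V\cdot y)\,y,\qquad \btb(y)=d_ye_y .
\]
Its homology $\Psi=\Ker\btb/\Img\alb$ is finite. The restrictions $\alpha,\beta$ of $\alb,\btb$ to $\ZZ^I$ are the maps considered in \cite{BL}. We keep the same letters after tensoring with $\QQ$ or $T$.

\begin{thm}[Raynaud]\label{raynaud}
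There is a canonical homomorphism of $G$-modules $u\colon\Psi\to\phi_A(k^s)$. It is bijective if $k$ is perfect, or if $p$ does not divide $\gcd_i d_ie_i$; the latter holds when $X$ has an \'etale quasi-section.
\end{thm}

See \cite{R}, 8.1.2 and 8.1.4, \cite{BLR}, 9.6.1, and \cite{BL}, Theorem 1.1. The construction of $u$ is recalled in section \ref{comparison}.

Now we bring in the Galois group. Let $\Pi$ be the largest abelian quotient of $G$ in which the image of $G_i$ is killed by $m_i$ for every $i$. We write it additively, and denote by $[\sigma]$ the image of $\sigma\in G$. As the $m_i$ are coprime, every $\sigma$ acting trivially on $\Ib$ has $[\sigma]=0$. Hence $\Pi$ is finite. For $y=\sigma x_i$, the element $\gamma_y=m_i[\sigma]$ of $\Pi$ depends only on $y$. Put
\[
c_i=\sum_{y\in\Ib}\frac{x_i\cdot y}{e_i}\,\gamma_y\in\Pi,\qquad
\theta=\sum_{i\in I}\frac{r_im_ie_i}{\delta}\,c_i\in\Pi,
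\]
and
\[
\Sigma=\Bigl\{(w,\chi)\in T^I\times\Pi^*\ \Bigm|\ \alpha(w)+\sum_i\chi(c_i)\,\Gamma_i=0\Bigr\}\Big/\bigl\{(tV_0,0)\mid t\in T\bigr\}.
\]
Finally, let $\nu$ be the largest power of $p$ which divides $g-1$ and all the $d_ie_i$, with $\nu=1$ if $p=0$.

\begin{thm}\label{main}
Let the residue field $k$ be arbitrary.

{\rm(i)} We have $2\theta=0$, and there is an exact sequence
\[
0\to\Ker\beta/\Img\alpha\to\Sigma\to(\Pi/\ZZ\theta)^*\to0 .
\]

{\rm(ii)} There are homomorphisms $u\colon\Sigma\to\phi_A(k)$ and $v\colon\phi_A(k)\to\Sigma$ such that $uv$ and $vu$ are multiplication by $\nu$. In particular, $u$ is an isomorphism on prime-to-$p$ parts.

{\rm(iii)} Assume that $\nu=1$, as is the case if $p\nmid g-1$, or that the following condition holds:
\begin{itemize}
\item[\rm(S)] every closed point at which $(X_k)_{\rm red}$ is not smooth over $k$ has residue field separable over $k$.
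\end{itemize}
Then $u$ is an isomorphism, and we get an exact sequence
\[
0\to\Ker\beta/\Img\alpha\to\phi_A(k)\to(\Pi/\ZZ\theta)^*\to0 .
\]
\end{thm}

For instance, (iii) applies to every curve of genus $2$ over every discrete valuation field. Condition (S) holds if $k$ is perfect, and also if $(X_k)_{\rm red}$ is geometrically a nodal curve, whatever the multiplicities $d_i$ are.

\begin{rem}
For perfect $k$, the exact sequence in (iii) is due to Dokchitser, in another form. In \cite{D}, Theorem C, its last term is described by the conditions $m_i\chi(G_i)=0$ on characters of $G$ together with a parity condition. The latter is read on a model whose components meet transversally and on whose dual graph $G$ acts without inversion. Theorem A of \cite{D} gives the order of $\phi_A(k)$. For perfect $k$ we only add the structure of the extension.
\end{rem}

\begin{rem}
By Pontryagin duality, $\Sigma^*$ is the torsion subgroup of the quotient of $\ZZ^I\oplus\Pi$ by the elements
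\[
\bigl((e_i^{-1}\,x_i\cdot\Gamma_j)_{j\in I},\ c_i\bigr),\qquad i\in I .
\]
So $\Sigma$ is found from the elementary divisors of the matrix of $\alpha$, enlarged by one column with entries in $\Pi$.
\end{rem}

We now prove (i) and identify $\Sigma$ with $\Psi^G$. Assertions (ii) and (iii) then follow from Theorem \ref{compare} on taking $G$-invariants.

\begin{prop}\label{invariants}
There is an isomorphism $\Sigma\simeq\Psi^G$. The map $\Sigma\to\Pi^*$, $(w,\chi)\mapsto\chi$, has kernel $\Ker\beta/\Img\alpha$ and image $(\Pi/\ZZ\theta)^*$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the kernel of $\alb$ on $T^\Ib$. Lifting $W\in\Lambda$ to $\widetilde W\in\QQ^\Ib$ and taking the class of $\alb(\widetilde W)$, we get a map $\Lambda\to\Psi$. On $\QQ^\Ib$, the map $\alb$ has kernel $\QQ V_0$ and image $\Ker\btb$. The coefficients of $V_0$ are coprime. Therefore the sequence of $G$-modules
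\[
0\to T\xrightarrow{\ t\mapsto tV_0\ }\Lambda\to\Psi\to0
\]
is exact. In the same way, $\Ker\beta/\Img\alpha$ is the quotient by $TV_0$ of the kernel of $\alpha$ on $T^I$.

Say that $W\in T^\Ib$ has \emph{character} $\chi\colon G\to T$ if
\[
W-\sigma W=\chi(\sigma)V_0\qquad\text{for all }\sigma\in G .
\]
Such a $\chi$ is unique and is a continuous homomorphism. Looking at the coefficient of $x_i$ for $\sigma\in G_i$, we find $m_i\chi(G_i)=0$, so $\chi\in\Pi^*$. Conversely, let $\chi\in\Pi^*$. Since $\gamma_{\sigma y}=\gamma_y+m_y[\sigma]$, the element $W_\chi=\sum_y\chi(\gamma_y)\,y$ has character $\chi$. Thus the elements with character $\chi$ are the $W=w+W_\chi$ with $w\in T^I$. For such a $W$, the element $\alb(W)$ is $G$-invariant because $\alb(V_0)=0$. Computing its coefficient at $x_i$ gives
\begin{equation}\label{alphaW}
\alb(W)=\alpha(w)+\sum_i\chi(c_i)\,\Gamma_i .
\end{equation}
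The class of $W\in\Lambda$ lies in $\Psi^G$ if and only if $W$ has a character. Hence $\Psi^G\simeq\Sigma$, and the assertion on the kernel follows too.

The linear form $\beta_0=\beta/d\delta$ sends $\Gamma_i$ to $r_im_ie_i/\delta$, so it maps $\ZZ^I$ onto $\ZZ$. Its kernel on $\QQ^I$ is $\alpha(\QQ^I)$. It follows that its kernel on $T^I$ is $\alpha(T^I)$. So $\chi$ comes from $\Sigma$ if and only if $\beta_0$ kills $\sum_i\chi(c_i)\Gamma_i$, that is, if and only if $\chi(\theta)=0$.
\end{proof}

The element $\theta$ can be expressed by self-intersection numbers. Let $\chi\in\Pi^*$ have order $n$, let $H$ be its kernel in $G$, and let $o_i$ be the order of $\chi(G_i)$. Then $o_i$ divides $m_i$, and we put
\[
V_\chi=\sum_{i\in I}\frac{m_i}{o_i}\sum_{y\in Hx_i}y\ \in\ \ZZ^\Ib .
\]
The symmetrization in the next proof is taken from the proof of \cite{BL}, Theorem 1.11.

\begin{lem}\label{theta}
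The integer $n\,V_\chi\cdot V_\chi$ is divisible by $\delta$, and
\[
\chi(\theta)=\frac{n\,V_\chi\cdot V_\chi}{2\delta}\mod\ZZ .
\]
In particular $2\theta=0$.
\end{lem}

\begin{proof}
Write $V=V_\chi$ and choose $\sigma\in G$ with $\chi(\sigma)=1/n$. The orbit $Gx_i$ splits into $n/o_i$ orbits under $H$, each of length $r_io_i/n$. Therefore
\begin{equation}\label{norm}
\sum_{j=0}^{n-1}\sigma^jV=V_0,\qquad\text{and}\qquad
n\,V\cdot U=\sum_i r_im_i\,(x_i\cdot U)
\end{equation}
for every $H$-invariant $U\in\QQ^\Ib$. Taking $U=V$ and using $e_i\mid x_i\cdot V$, we get the first assertion.

The element $\widetilde W=\frac1n\sum_{j=0}^{n-1}j\,\sigma^jV$ is $H$-invariant, and $\widetilde W-\sigma\widetilde W=\frac1nV_0-V$. So its class $W\in T^\Ib$ has character $\chi$. Apply $\beta_0$ to (\ref{alphaW}) and use (\ref{norm}). With $a_j=V\cdot\sigma^jV$, this gives
\[
\chi(\theta)\equiv\frac1\delta\sum_i r_im_i\,(x_i\cdot\widetilde W)=\frac n\delta\,V\cdot\widetilde W=\frac1\delta\sum_{j=1}^{n-1}ja_j\mod\ZZ .
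\]
Now $a_j=a_{n-j}$ and $\sum_{j=0}^{n-1}a_j=V\cdot V_0=0$. Hence $\sum_{j=1}^{n-1}ja_j=-na_0/2$. The sign is irrelevant, because $\delta$ divides $na_0$.
\end{proof}

This proves Theorem \ref{main}\,(i). Let us see what it says in the situation of \cite{BL}.

\begin{cor}\label{cyclic}
Assume that $G$ is procyclic. Then $\Pi$ is cyclic of order $d'/d$. If $d\delta/d'$ is odd, which is automatic when $k$ is perfect or $p\ne2$, then $\theta=0$ if and only if $d'$ divides $g-1$.
\end{cor}

\begin{proof}
Put $n=d'/d=\gcd_i r_im_i$. As $G_i=G^{r_i}$, we have $\Pi=G/G^n$. For each prime $l$ there is an $i$ with $l\nmid m_i$. Then the $l$-part of $n$ divides $r_i=[G:G_i]$. So $\Pi$ has order $n$.

The integer $\delta/n=d\delta/d'$ is $1$ or a power of $p$. Suppose that it is odd, and let $\chi$ generate $\Pi^*$. By Lemma \ref{theta}, $\theta=0$ if and only if $V_\chi\cdot V_\chi$ is even. By adjunction, this number has the parity of $\omega_{X/\OK}\cdot V_\chi$, which equals $(2g-2)/d'$ by (\ref{norm}).
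\end{proof}

Thus, when $d\delta/d'$ is odd, we recover \cite{BL}, Theorem 1.11, where the last term of the sequence is given as $qd\ZZ/d'\ZZ$, with $q=1$ if $d'\mid g-1$ and $q=2$ otherwise. The parity condition is not made there, but it is needed. The reason is that the image of $\beta$ is $d\delta\ZZ$, whereas it is taken to be $d'\ZZ$ in the proof of \cite{BL}, Lemma 1.14.

\begin{exmp}\label{ex-BL}
Choose an automorphism $\sigma$ of $\FF_2(t)^s$ over $\FF_2(t)$ inducing the Frobenius on $\overline\FF_2$. Let $k$ be its fixed field and $K=k((\pi))$. Then $G$ is procyclic and $t$ is not a square in $k^s$. Let $C$ be the conic $z_0^2+z_0z_1+z_1^2=\pi z_2^2$ over $\OK$, and consider the double cover $X_0\to C$ given by
\[
w^2+\pi Fw=tF_1^2,\qquad F=z_2^2+z_1z_2,\quad F_1=F+z_0z_1 .
\]
The fibre $C_k$ consists of two conjugate lines through $o=(0:0:1)$. On it $F_1$ has four simple zeros, permuted cyclically by $\sigma$. They are different from $o$, and $F$ does not vanish at them. On $C_K$ the form $F$ has four simple zeros. It follows that the generic fibre of $X_0$ is smooth of genus $3$.

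We work over $\OK^{sh}$ and put $\ell=k^s(\sqrt t)$. Away from $F_1=0$, the special fibre of $X_0$ is $C_k\otimes\ell$. There $X_0$ is regular; at the point over $o$, the maximal ideal is generated by $z_0/z_2$ and $z_1/z_2$. Over each zero of $F_1$ there is a singular point, whose tangent cone $w^2+\pi Fw+tF_1^2=0$ is a smooth conic. Blowing up these four points gives a regular model $X$. Its geometric components all have multiplicity $1$. They are two curves $y_0,y_1$ with $e=2$, and four smooth conics $C_j=\sigma^jC_0$. The non-zero intersection numbers between different components are
\[
y_0\cdot y_1=y_0\cdot C_0=y_0\cdot C_2=y_1\cdot C_1=y_1\cdot C_3=2 .
\]
The conics give an \'etale quasi-section. We have $d=1$ and $d'=2=g-1$, so \cite{BL} predicts that $\Ker\beta/\Img\alpha$ has index $2$ in $\phi_A(k)$. But $\delta=4$. For the non-trivial $\chi\in\Pi^*$ we have $V_\chi=y_0+C_0+C_2$ and $V_\chi\cdot V_\chi=-V_\chi\cdot\sigma V_\chi=-2$. Hence $\chi(\theta)=1/2$, and the index is $1$.
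\end{exmp}

\section{The homomorphism $\Psi\to\phi_A$}\label{comparison}

The groups $\Psi$ and $\phi_A(k^s)$, the integer $\nu$ and condition (S) are unchanged on passing to $\OK^{sh}$. The maps constructed below are canonical, so they commute with $G$. We therefore assume in this section that $\OK$ is \emph{strictly henselian}. Then $\Ib=I$ and $\phi_A=A(\OK)/A^0(\OK)$, where $A^0$ is the identity component of $A$.

For a line bundle $L$ on $X$ put $\rho(L)=\sum_y e_y^{-1}\deg_k(L|_y)\,y$. The homomorphism $\rho\colon\Pic(X)\to\ZZ^I$ is surjective (\cite{BLR}, 9.1.10 and 9.5.9). We have $\rho(\cO_X(V))=\alb(V)$ for vertical $V$, and $\btb\rho(L)=\deg L_K$. As $X$ is regular, $\rho$ induces a surjection
\[
\rho_K\colon\Pic^0(X_K)\to\Psi .
\]
Here $\Pic^0(X_K)$ is the group of line bundles of degree $0$ on $X_K$. It is a subgroup of $A_K(K)$, and the quotient embeds into $\Br(K)$ (\cite{BLR}, 8.1.4).

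Let $P\subset\Pic_{X/\OK}$ be the subfunctor of total degree $0$. By \cite{R}, 4.1.1 (see also \cite{BLR}, 9.5.3), there is a smooth separated $\OK$-group scheme $Q$ with a homomorphism $P\to Q$ which is an isomorphism on generic fibres. This needs no hypothesis on $k$. The N\'eron mapping property then gives a homomorphism
\begin{equation}\label{PtoA}
P\to A
\end{equation}
extending the identity of $A_K$. If $\rho(L)=0$, then $L|_{X_k}$ lies in the connected group $\Pic^0_{X_k/k}$ (\cite{BLR}, 9.2.13), so $L_K\in A^0(\OK)$. Consequently the map $\Pic^0(X_K)\to\phi_A$ factors through $\rho_K$. This defines $u\colon\Psi\to\phi_A$.

To go in the other direction we need a substitute for the Poincar\'e bundle. The use of the Riemann--Roch theorem for this purpose is classical; see for instance \cite{MR}.

\begin{lem}\label{poincare}
Let $n$ be the greatest common divisor of $g-1$ and the $d_ie_i$. There is a line bundle ${\mathcal M}$ on $X_K\times A_K$ whose classifying morphism $A_K\to\Pic_{X_K/K}$ is multiplication by $n$.
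\end{lem}

\begin{proof}
Since $\rho$ is surjective, every multiple of $\gcd_i d_ie_i$ is the degree of a line bundle on $X_K$. Choose line bundles $N_1,N_2$ whose degrees are two consecutive multiples, both larger than $2g-2$. The numbers $h_j=\deg N_j+1-g$ have greatest common divisor $n$. Write $n=b_1h_1+b_2h_2$.

Let $K_1/K$ be a finite separable extension with $X_K(K_1)\neq\emptyset$, and put $U=A_K\otimes K_1$. There is a Poincar\'e bundle ${\mathcal P}$ on $X_K\times U$. Let $f\colon X_K\times U\to U$ be the projection. The sheaf ${\mathcal E}_j=f_*({\mathcal P}\otimes N_j)$ is locally free of rank $h_j$, and its formation commutes with base change. Put
\[
{\mathcal M}_U={\mathcal P}^{\otimes n}\otimes f^*\bigl((\det{\mathcal E}_1)^{\otimes-b_1}\otimes(\det{\mathcal E}_2)^{\otimes-b_2}\bigr).
\]
This construction is functorial for isomorphisms of ${\mathcal P}$, and a unit of the base, acting on ${\mathcal P}$, acts trivially on ${\mathcal M}_U$. Locally on $U\times_{A_K}U$, the two pull-backs of ${\mathcal P}$ are isomorphic, by an isomorphism which is unique up to a unit of the base. The induced isomorphisms between the pull-backs of ${\mathcal M}_U$ are thus independent of all choices. So they glue and satisfy the cocycle condition, and ${\mathcal M}_U$ descends to $X_K\times A_K$.
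\end{proof}

\begin{thm}\label{compare}
{\rm(i)} There is a canonical homomorphism $v\colon\phi_A\to\Psi$ such that $uv$ and $vu$ are multiplication by $\nu$.

{\rm(ii)} If $\nu=1$, or if {\rm(S)} holds, then $u$ is an isomorphism.
\end{thm}

\begin{proof}
(i) Write $n=\nu n'$, so that $n'$ is invertible in $k$. By Lemma \ref{poincare}, $n$ kills $A_K(K)/\Pic^0(X_K)$. For a prime $l\ne p$, the pro-$l$ Sylow subgroups of the absolute Galois group of $K$ are isomorphic to $\ZZ_l$, so $\Br(K)$ has no $l$-torsion. Hence this quotient is already killed by $\nu$, and we can define a homomorphism
\[
v\colon A_K(K)\to\Psi,\qquad v(a)=\rho_K(\nu a).
\]
We claim that $v$ vanishes on $A^0(\OK)$.

The scheme $X\times_{\OK}A^0$ is smooth over $X$, hence regular. So ${\mathcal M}$ extends to a line bundle on it. For $a\in A^0(\OK)$, let ${\mathcal M}_a$ be the restriction of this extension to $X\times a$. The generic fibre of ${\mathcal M}_a$ has class $na$. For each component $y$, the degree of ${\mathcal M}$ on the fibres of $y\times A^0_k\to A_k^0$ is constant, because $A^0_k$ is connected. Thus $\rho({\mathcal M}_a)=\rho({\mathcal M}_0)$, and
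\[
v(n'a)=\rho_K(na)=\rho_K(0)=0 .
\]
Multiplication by $n'$ on $A^0$ is \'etale and surjective (\cite{BLR}, 7.3.2). As $\OK$ is strictly henselian, it is surjective on $A^0(\OK)$. This proves the claim. So $v$ factors through $\phi_A$, and both composites are multiplication by $\nu$ by construction.

(ii) The case $\nu=1$ follows from (i). Assume (S), and put $D=(X_k)_{\rm red}$. A regular $k$-rational point of a curve is smooth. So by (S), every regular closed point of $D$ is smooth, and all $e_i$ are $1$.

Choose a complete discrete valuation ring $R'$ dominating $\OK$, with uniformizer $\pi$ and with residue field an algebraic closure $\bar k$ of $k$ (\cite{EGA}, $0_{\rm III}$, 10.3.1). Let $K'$ be its field of fractions. We show that $X'=X\otimes R'$ is regular. Let $x'$ be a closed point of $X'$ lying over $x\in X$. If $D$ is smooth at $x$, then the Cartier divisor $D\otimes\bar k$ of $X'$ is regular at $x'$, and hence so is $X'$. Otherwise $k(x)=k$, and the maximal ideal at $x'$ is generated by the maximal ideal at $x$, hence by two elements.

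We have $\Br(K')=0$ (\cite{S}, X, \S7). So every point of $A_K(K')$ is the class of a line bundle on $X_{K'}$. This line bundle extends to $X'$ and gives a point of $P(R')$. By (\ref{PtoA}), the map $A(R')\to A_K(K')$ is therefore surjective. The criterion \cite{BLR}, 7.1.1, shows that $A\otimes R'$ is the N\'eron model of $A_{K'}$. Thus $\phi_A$ does not change on passing to $R'$. Neither does $\Psi$, since the $\Gamma_i\otimes\bar k$ are integral and have the same multiplicities and intersection numbers as the $\Gamma_i$. The map $u$ is compatible with these identifications, and it is bijective over $R'$ by Theorem \ref{raynaud}.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{rem}
The integer $\gcd_i d_ie_i$ divides $\deg\omega_{X_K/K}=2g-2$. So for odd $p$, the case $\nu=1$ of (ii) is contained in Raynaud's theorem. What goes beyond Theorem \ref{raynaud} is the case where $p=2$ and $g$ is even, the case (S), and the bound (i).
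\end{rem}

\section{Twists of semi-stable curves}\label{twists}

In this section $k$ is separably closed and imperfect, and $K$ is complete. So $\Sigma=\Psi$, and this group is trivial whenever $X_k$ is irreducible.

Let $n=p^a$ with $a\ge1$. We assume given a cyclic extension $L/K$ of degree $n$ and ramification index $1$. Its residue field $\ell$ is purely inseparable of degree $n$ over $k$. Such extensions exist for every $k$ and $n$, with a suitable $K$. Indeed, let $K$ have characteristic $0$ and contain the $n$-th roots of unity. Let $t\in\OK$ be a unit whose residue is not a $p$-th power, and put $L=K(t^{1/n})$. For $n=p$ one can also take $K=k((\pi))$ and adjoin a root of $z^p-\pi^{p-1}z-t$.

\begin{thm}\label{sharp}
Let $g\ge1$ be an integer such that $n$ divides $g-1$. There is a curve $X_K$ of genus $g$ with a regular model $X$ such that $X_k$ is integral, $\nu=n$, and $\phi_A(k)$ has exponent exactly $n$, whereas $\Sigma=0$.
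\end{thm}

\begin{proof}
Put $g_0=1+(g-1)/n$. Let $Z_k$ be obtained from a smooth curve of genus $g_0-1$ over $k$ by identifying two rational points. Let $Z$ be a projective deformation of $Z_k$ over $\OK$, with local equation $z_1z_2=\pi$ at the node. It exists by \cite{DM}, \S1; for $g_0=1$ take a Tate curve. A cycle of $n$ copies of the normalization of $Z_k$ is a cyclic \'etale cover of $Z_k$. It lifts to a cyclic \'etale cover $Y_0\to Z$ (\cite{SGA}, X, 2.1), whose generic fibre has genus $g$. Identify its group with $H=\Gal(L/K)$, and let $\sigma$ be a generator which turns the cycle by one step.

The scheme $Y=Y_0\otimes\cO_L$ is regular, since $\pi$ is a uniformizer of $\cO_L$. The diagonal action of $H$ on $Y$ is free. So $Y\to X:=Y/H$ is \'etale and $X$ is regular. By Galois descent $X_K\otimes L$ is the generic fibre of $Y$, so $X_K$ is smooth and geometrically connected of genus $g$. As $H$ acts trivially on $\ell$, we have $X_k=Z_k\otimes\ell$. This curve is integral, with geometric multiplicity $n$. Hence $\Sigma=0$ and $\nu=n$, and $n$ kills $\phi_A(k)$ by Theorem \ref{main}\,(ii). It remains to find an element of order $n$.

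The Hochschild--Serre spectral sequence for $Y\to X$ gives an exact sequence
\[
\Ker\bigl(\Br(X)\to\Br(Y)\bigr)\to H^1(H,\Pic(Y))\to H^3(H,\cO_L^\times).
\]
A regular proper flat curve over a complete discrete valuation ring with separably closed residue field has trivial Brauer group (\cite{G}, 3.1 and 5.8). So the first term is $0$. The last term is isomorphic to $H^1(H,\cO_L^\times)$, since $H$ is cyclic. It vanishes by Hilbert's Theorem 90, because $L^\times=\cO_L^\times\times\pi^\ZZ$ as $H$-modules. Therefore $H^1(H,\Pic(Y))=0$.

Let $y_j=\sigma^jy_0$, $j\in\ZZ/n\ZZ$, be the components of the special fibre of $Y$. Their sum is the divisor of $\pi$, so the class of $\cO_Y(y_0)$ is killed by $\sum_j\sigma^j$. Thus
\[
\cO_Y(y_0)\simeq\sigma M\otimes M^{-1}
\]
for some line bundle $M$ on $Y$. Taking degrees over $\ell$, we get
\[
(\sigma-1)\rho(M)=y_1-2y_0+y_{-1}=(\sigma-1)(y_0-y_{-1}).
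\]
So $\rho(M)=y_0-y_{-1}+c\sum_jy_j$ for some integer $c$. There is a line bundle on $X$ of degree $n$ over $k$ on $X_k$. Its pull-back to $Y$ is $H$-invariant and has degree $1$ over $\ell$ on each $y_j$. Twisting $M$ by a power of it, we may assume that $c=0$.

The generic fibre of $M$ now defines a point of $A_K(L)^H=A_K(K)$. By Theorem \ref{raynaud} applied to $Y$, the component group of $A_K\otimes L$ is cyclic of order $n$, generated by the class of $y_0-y_{-1}$. The base change homomorphism from $\phi_A(k)$ to this group is therefore surjective.
\end{proof}

\begin{cor}
Let $p$ be a prime and $g\ge1$. The group $\phi_A(k)$ is isomorphic to $\Sigma$ for all curves of genus $g$ over all discrete valuation fields of residue characteristic $p$ if and only if $p\nmid g-1$. The exponent $\nu$ in Theorem {\rm\ref{main}\,(ii)} cannot be lowered.
\end{cor}

\begin{rem}
Take $g=1$ and repeat the construction of $X$, with $Z$ an elliptic curve over $\OK$ with ordinary reduction and $Y_0\to Z$ a cyclic \'etale cover of degree $n$. Again $X_k$ is integral of geometric multiplicity $n$. But $H$ acts on $Y_0$ by translations, so $A_K$ is the Jacobian of $Y_{0,K}$. It has good reduction, and $\phi_A=0$. So for no $p>0$ is there a formula for $\phi_A(k)$ in terms of $g$, the $d_i$ and $e_i$, the intersection numbers and the Galois action.
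\end{rem}

\section{Curves of genus one in characteristic $2$}\label{genus-one}

Curves of genus one, also over imperfect residue fields, are studied in \cite{LLR}, and we claim no novelty for the bare fact that Raynaud's description can fail for them. Our purpose is to show how it fails. Let $k$ be a separable closure of $\FF_2(s,t)$ and $K=k((\pi))$.

\begin{lem}\label{jac}
Let $h,b_0,b_4\in K^\times$ and $b_2\in K$. The curve in ${\mathbb P}(1,1,2)$ with affine equation
\[
w^2+hxw=b_4x^4+b_2x^2+b_0
\]
is smooth of genus one. Its Jacobian is the elliptic curve
\[
\eta^2+h\xi\eta=\xi^3+b_2\xi^2+h^2b_0b_4 .
\]
\end{lem}

\begin{proof}
The second curve has discriminant $h^8b_0b_4\neq0$. Over $K(\sqrt{b_4})$, the substitution $\xi=h\sqrt{b_4}\,x$, $\eta=h\sqrt{b_4}\,(w+\sqrt{b_4}\,x^2)$ identifies the two affine curves. The first curve has arithmetic genus one, so it is smooth. The scheme of isomorphisms between two elliptic curves over $K$ is \'etale. So an isomorphism defined over a purely inseparable extension is defined over $K$.
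\end{proof}

We shall use the following criterion. Consider an integral Weierstrass equation for $A_K$ whose reduction is not smooth at $(0,0)$. If no $K$-point reduces to $(0,0)$, then the smooth locus is the N\'eron model (\cite{BLR}, 7.1.1), so $\phi_A=0$. If the equation is minimal, its smooth locus is $A^0$ (\cite{L}, \S9.4 and 10.2.14). In that case a $K$-point reducing to $(0,0)$ shows that $\phi_A\ne0$.

\begin{exmp}
\emph{The group $\phi_A(k)$ is not determined by $X$ modulo $\pi^N$, however large $N$ is.} Let $N\geq1$ be odd and $h=\pi^{N+1}$. For $\epsilon\in\{0,1\}$, let $X$ be the projective $\OK$-curve
\[
w^2+hxw=tx^4+sx^2+t(1+\epsilon\pi^N).
\]
The two schemes agree modulo $\pi^N$. The special fibre is $w^2=t(x^2+1)^2+sx^2$. The derivatives of this equation with respect to $s$ and $t$ have no common zero, and the same holds in the chart at infinity. So $X_k$ is regular and integral, and $X$ is regular.

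Replacing $\eta$ by $\eta+ht$ in Lemma \ref{jac}, we get for $A_K$ the equation
\[
\eta^2+s\xi^2=h\xi\eta+\xi^3+h^2t(\xi+\epsilon t\pi^N).
\]
It is minimal, because its reduction has tangent cone $\eta^2+s\xi^2$ at $(0,0)$ and so is not isomorphic to $\eta^2=\xi^3$ over $k$. For $\epsilon=0$ the point $(0,0)$ lies on $A_K$, and $\phi_A\neq0$. For $\epsilon=1$, suppose that there is a solution with $\mu=\min(\ord\xi,\ord\eta)>0$. The left side has order $2\mu$, and $h\xi\eta+\xi^3$ has larger order. Hence
\[
2\mu=2(N+1)+\ord(\xi+t\pi^N).
\]
This forces $\mu>N$. Then the last term equals $N$, which is odd, a contradiction. So $\phi_A=0$.
\end{exmp}

\begin{exmp}
\emph{The map $\Ker\beta/\Img\alpha\to\phi_A(k)$ need not be injective.} Let $X_K$ be given by
\[
w^2+\pi^2xw=t(x^2+t)^2+\pi^3 .
\]
In the equation of Lemma \ref{jac}, substitute $\xi=\pi^2(\xi_1+t)$ and $\eta=\pi^3\eta_1+\pi^2t^2$. We obtain
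\[
\eta_1^2+\pi(\xi_1+t)\eta_1=\xi_1^3+t\xi_1^2+\pi t .
\]
There is no solution with $\xi_1,\eta_1\in\pi\OK$, so $\phi_A=0$.

Let us find a regular model of $X_K$. Put $\ell=k(\sqrt t)$, $f=x^2+t$ and $w_1=w+xf$. The given equation defines a model whose special fibre $\Gamma_0$ is regular away from the point $\pi=f=w_1=0$, and has function field $\ell(x)$. This point has residue field $\ell$, and the equation reads
\[
w_1^2+\pi^2xw_1=f^3+\pi^2x^2f+\pi^3 .
\]
Blow it up. The exceptional curve $\Gamma$ is a projective line over $\ell$, covered by the two charts
\begin{align*}
w'^2+\pi xw'&=\pi(f'^3+x^2f'+1), & f&=\pi f', & w_1&=\pi w',\\
w''^2+f\pi'^2xw''&=f(1+\pi'^2x^2+\pi'^3), & \pi&=f\pi', & w_1&=fw'' .
\end{align*}
The second chart shows that $\Gamma$ has multiplicity $2$ and meets $\Gamma_0$ transversally at a regular point with residue field $\ell$. In the first chart, the only singular points lie at the three roots $f'=\lambda\in k$ of the separable polynomial $f'^3+tf'+1$. The tangent cone there is the smooth conic
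\[
w'^2+\pi\bigl(xw'+(\lambda^2+t)(f'-\lambda)+\lambda^2\pi\bigr)=0
\]
over $\ell$. Blowing up these three points gives a regular model $X$ with
\[
X_k=2\Gamma+\Gamma_0+\Gamma_1+\Gamma_2+\Gamma_3 .
\]
The $\Gamma_j$ are disjoint, $\Gamma\cdot\Gamma_j=2$, and all geometric multiplicities are $2$. So $\alpha$ is given by the intersection matrix of Kodaira type ${\rm I}_0^*$, and $\Ker\beta/\Img\alpha\simeq(\ZZ/2\ZZ)^2$.
\end{exmp}

\begin{exmp}
\emph{Condition {\rm(S)} cannot be weakened to $e_i=1$ for all $i$.} Let $X_K$ be given by
\[
w^2+\pi^2xw=\pi(x+1)^4+\pi^3t .
\]
With $\xi=\pi^2\xi_1$ and $\eta=\pi^3(\eta_1+1)$, the equation of the Jacobian becomes
\[
\eta_1^2+\pi\xi_1\eta_1=\xi_1^3+\pi\xi_1+\pi^2t .
\]
Its discriminant has order $6$, so it is minimal. By Hensel's lemma it has a solution with $\eta_1=0$ and $\xi_1\in\pi\OK$. Hence $\phi_A\ne0$.

Put $z=(x+1)^2/\pi$ and $y=(x+1)w/\pi^2$, so that $y^2+x(x+1)y=z^3+tz$. Consider the valuation of $K(x)$ for which $\ord(x+1)=1/2$ and whose residue field is $k(z)$. It extends to a valuation of $K(X_K)$ with ramification index $2$ over $K$, whose residue field is the function field of the cubic $y^2=z^3+tz$. This cubic is regular and geometrically integral, of arithmetic genus one. The valuation belongs to a component $\Gamma$ of some regular model (\cite{L}, 8.3.26). Since $\Gamma$ is not birational to a projective line over a finite extension of $k$, it occurs on the minimal regular model $X$. There $\omega_{X/\OK}\cdot\Gamma=0$, so adjunction gives $\Gamma\cdot\Gamma=-2\chi(\cO_\Gamma)\ge0$. It follows that $X_k=2\Gamma$. Thus $(X_k)_{\rm red}$ is geometrically integral and $\Sigma=0$, although $\phi_A(k)\neq0$.
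\end{exmp}

\end{document}
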